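# A short proof of the classification of reducible polynomials f(X) − g(Y)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behajaina, König and Neftin recently solved the Davenport–Lewis–Schinzel problem. They showed that every reducible $f(X)-g(Y)$ comes from a pair of indecomposable polynomials, where the answer was known, or from one family of quartics. We give a short, computer-free proof by working in the group ring of the inertia group at infinity. The reduction holds over every field whose characteristic does not divide the degrees.

## 1. Introduction

Put $D_{4,\alpha}=X^4-4\alpha X^2+2\alpha^2$, so that $T_4=D_{4,1}$ is the Chebyshev polynomial. Then

$$D_{4,\alpha}(X)+\tfrac14D_{4,2\alpha}(Y)=\left(X^2+XY+\tfrac12Y^2-2\alpha\right)\left(X^2-XY+\tfrac12Y^2-2\alpha\right).\tag{1}$$

Call a pair $f,g\in k[X]$ **exceptional** if, over the algebraic closure $\bar k$, both polynomials are indecomposable, $f(X)-g(Y)$ is reducible, and $g\ne f\circ\lambda$ for every linear $\lambda$.

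### Previous results

Davenport, Lewis and Schinzel [DLS] asked when $f(X)-g(Y)$ is reducible, and found the example $(T_4,-T_4)$. The indecomposable case was settled by work of Fried [Fr], Feit [Fe], Müller [Mü] and Cassou-Noguès–Couveignes [CC], using the classification of finite simple groups.

**Theorem 0** (see [CC]). *Every exceptional pair over $\mathbb C$ has the form $(\mu\circ P\circ\lambda_1,\ \mu\circ Q\circ\lambda_2)$, where $\mu,\lambda_1,\lambda_2$ are linear and $\{P,Q\}$ is one of the pairs of degree $7,11,13,15,21$ or $31$ listed in [CC, §5]. For each listed pair, $P(X)-Q(Y)$ is reducible.*

The decomposable case remained open until 2026.

**Theorem 1** (Behajaina–König–Neftin [BKN, Theorem 1.1]). *Let $f,g\in\mathbb C[X]$ have degree $>1$. Then $f(X)-g(Y)$ is reducible if and only if $f=f_0\circ f_1$ and $g=g_0\circ g_1$ in $\mathbb C[X]$, where one of the following holds with $\mu$ linear:*

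1. *$f_0=g_0$ has degree at least $2$;*
2. *$(f_0,g_0)=(\mu\circ P,\mu\circ Q)$ for a pair listed in [CC, §5];*
3. *$(f_0,g_0)=(\mu\circ T_4,\mu\circ(-T_4))$.*

They also prove a version over every field of characteristic $0$ [BKN, Theorem 6.1]. Their proof treats solvable and nonsolvable monodromy separately. It uses Ritt's theorems, the large-kernel theorems of [BKN2] and [KNR], an analysis of compositions of three polynomials, and a Magma search through transitive groups of degrees $8$ and $16$. König's subsequent work [K] builds on this machinery. I know of no other proof.

### What is new

We give a short proof of the following statement. Together with Theorem 0, it yields Theorem 1 and its version over fields of characteristic $0$.

**Theorem 2.** *Let $k$ be a field, and let $f,g\in k[X]$ have degrees $>1$ not divisible by $\operatorname{char}k$. Then $f(X)-g(Y)$ is reducible over $k$ if and only if $f=f_0\circ f_1$ and $g=g_0\circ g_1$ in $k[X]$, where one of the following holds:*

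1. *$f_0=g_0$ has degree at least $2$;*
2. *$(f_0,g_0)$ is exceptional;*
3. *$(f_0,g_0)=(\mu\circ D_{4,\alpha},\ \mu\circ(-\tfrac14D_{4,2\alpha}))$ with $\alpha\in k$ and $\mu\in k[X]$ linear.*

Theorem 2 follows from a statement about finite groups that has no genus hypothesis. Call a pair of transitive $G$-sets $\mathcal X,\mathcal Y$ **minimal** if $G$ is intransitive on $\mathcal X\times\mathcal Y$, but is transitive on $\mathcal X'\times\mathcal Y$ and on $\mathcal X\times\mathcal Y'$ for all proper quotient $G$-sets $\mathcal X'$ of $\mathcal X$ and $\mathcal Y'$ of $\mathcal Y$.

**Theorem 3.** *Let $\mathcal X,\mathcal Y$ be a minimal pair for a finite group $G$. Suppose that some cyclic subgroup $C\le G$ is transitive on both sets. Then $|\mathcal X|=|\mathcal Y|$, and either both actions are primitive or $|\mathcal X|=4$.*

To my knowledge, Theorem 3 and the positive-characteristic case of Theorem 2 are new.

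Beyond basic Galois theory and representation theory, the proofs of Theorems 2 and 3 use just one classical result [W, Theorems 11.7 and 25.3].

**Burnside–Schur theorem.** *A primitive permutation group of degree $n$ with a regular cyclic subgroup is $2$-transitive, unless $n$ is prime and the group is a subgroup of $\mathrm{AGL}_1(n)$.*

Theorem 0, on which [BKN] also relies, serves only to replace the word "exceptional" by an explicit list. No result of [BKN] or [BKN2] is used.

The idea is to encode an orbit on $\mathcal X\times\mathcal Y$ by a subset $S\subset C$, as Fried [Fr] did in the indecomposable case. Minimality forces $S$ to meet all cosets of a certain subgroup $H$ equally. It also forces the numbers $|\chi(S)|^2$, for characters $\chi$ nontrivial on $H$, to be nonzero and Galois conjugate. If $|H|$ is prime, one valuation computation finishes the proof. If $|H|$ is composite, we apply Schur's lemma.

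## 2. Groups with a regular cyclic subgroup

In this section $G$ is a permutation group on a finite set $\mathcal X$, and $C\le G$ is a regular cyclic subgroup. Identify $\mathcal X$ with $C$, and the permutation module $\mathbb Q\mathcal X$ with the group ring $\mathbb QC$. We write its elements as $a=\sum a_xx$, and identify a subset of $C$ with the sum of its elements.

A *block* is a class of a $G$-invariant partition of $\mathcal X$; the whole set counts as a block. Such a partition is $C$-invariant, so it consists of the cosets of a subgroup of $C$. We call these subgroups *block subgroups*. Since $C$ is cyclic, an invariant partition is determined by the size of its blocks. This gives a standard fact.

**Lemma 4.** *If $G$ is primitive and $C\le N\trianglelefteq G$, then $N$ is primitive.*

*Proof.* The group $G$ permutes the $N$-invariant partitions. Each is determined by its block size, so each is $G$-invariant. ∎

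Every $G$-endomorphism of $\mathbb QC$ commutes with $C$, so it is multiplication by an element of $\mathbb QC$. These elements form a subring $\mathcal A$. Explicitly, $a\in\mathcal A$ if and only if the function $(x,y)\mapsto a_{yx^{-1}}$ on $\mathcal X\times\mathcal X$ is $G$-invariant. We use two consequences.

* **(A1)** If $a,a'\in\mathcal A$ and $\phi:\mathbb Q^2\to\mathbb Q$ is any function, then $\sum\phi(a_x,a'_x)\,x\in\mathcal A$.
* **(A2)** If $a\in\mathcal A$, then the group generated by the support of $a$ and the group $\{x\in C:xa=a\}$ are block subgroups.

For (A2), the cosets of the first group are the connected components of the invariant graph $\{(x,y):a_{yx^{-1}}\ne0\}$. The cosets of the second are the fibres of the $G$-map $x\mapsto xa$.

Call $a\in\mathbb QC$ *rational* if it is fixed by $\operatorname{Aut}(C)$, that is, if $a_x$ depends only on the order of $x$. The next lemma and its corollary are due to Muzychuk [Mu] and Pakovich–Muzychuk [PM, §3]. We include a short proof, based on the $p$-th power trick of Schur and Wielandt.

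**Lemma 5.** *Every rational $a\in\mathcal A$ is a $\mathbb Q$-linear combination of block subgroups.*

*Proof.* We use induction on $|C|$, the case $|C|=1$ being trivial. By (A1) we may assume that all $a_x\in\{0,1\}$. Let $z\in C$ have prime order $p$, and let $C'$ be the subgroup of elements of order prime to $p$. Define the rational element

$$b=\sum_{x\in C'}(a_x-a_{xz})\,x .$$

A coset of $\langle z\rangle$ disjoint from $C'$ consists of elements of a single order. In a coset $x\langle z\rangle$ with $x\in C'$, all elements other than $x$ have the same order. Hence $a-b$ is constant on each coset of $\langle z\rangle$.

We claim that $b\in\mathcal A$. In $\mathbb ZC$, the element $a-b$ is a multiple of $\sigma=1+z+\dots+z^{p-1}$, and $\sigma^2=p\sigma$. Therefore

$$a^p\equiv b^p\equiv\sum b_x\,x^p=b\pmod p,$$

where the last equality holds because $x\mapsto x^p$ is an automorphism of $C'$. Now $b_x\in\{0,\pm1\}$, and $b_x=2a_x-1$ whenever $b_x\neq0$. So $b_x=0$ if $p\mid(a^p)_x$, and $b_x=2a_x-1$ otherwise. By (A1), $b\in\mathcal A$.

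By (A2), $b$ is supported on a block subgroup $L\le C'$, and $L\ne C$. Apply induction to the action on $L$ of its setwise stabilizer. Blocks of that action are blocks of $G$, so $b$ is a combination of block subgroups.

Also by (A2), $a-b$ is constant on the cosets of a block subgroup $M\ni z$. It is therefore pulled back from an element of $\mathbb Q[C/M]$, which is rational because automorphisms of $C/M$ lift to $C$. Induction applied to the action of $G$ on $C/M$ shows that $a-b$ is also a combination of block subgroups. ∎

Define the $G$-submodule

$$U_{\mathcal X}=\{u\in\mathbb Q\mathcal X:\ \text{the coordinates of $u$ sum to $0$ on every block of size}>1\}.$$

**Corollary 6.** *$U_{\mathcal X}$ is a faithful irreducible $\mathbb QG$-module.*

*Proof.* If $\chi$ is a faithful character of $C$, then $\sum\chi(x)x$ lies in $U_{\mathcal X}\otimes\mathbb C$ and has distinct coordinates. So $U_{\mathcal X}$ is nonzero and faithful.

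Let $W\subseteq U_{\mathcal X}$ be a submodule. The orthogonal projection of $\mathbb QC$ onto $W$ is multiplication by an idempotent $e\in\mathcal A$. For every character $\chi$ of $C$ we have $\chi(e)\in\{0,1\}$. Galois conjugation then gives $\chi^j(e)=\chi(e)$ for all $j$ prime to $|C|$, so $e$ is rational.

By Lemma 5, $e$ is a combination of block subgroups. Every nontrivial block subgroup annihilates $U_{\mathcal X}$, so $e$ acts on $U_{\mathcal X}$ as a scalar. Thus $W=0$ or $W=U_{\mathcal X}$. ∎

## 3. Proof of Theorem 3

We may assume that $G$ acts faithfully on $\mathcal X\sqcup\mathcal Y$.

### 3.1. The structure of a minimal pair

**Proposition 7.** *The group $G$ is faithful on each of $\mathcal X$ and $\mathcal Y$, so both sets can be identified with $C$. Put $n=|C|$.*

**(a)** *Each action has a smallest nontrivial block subgroup, and it is the same subgroup $H$ for both. So $U_{\mathcal X}$ and $U_{\mathcal Y}$ have the same underlying space $U=\{u\in\mathbb QC:Hu=0\}$. Put $h=|H|$.*

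**(b)** *There is a subset $S\subset C$ such that multiplication by $S$ is a $G$-map $\mathbb Q\mathcal X\to\mathbb Q\mathcal Y$ and is invertible on $U$. It meets every coset of $H$ in the same number $d$ of points, where $0<d<h$.*

**(c)** *$G$ has at most $h$ orbits on $\mathcal X\times\mathcal Y$.*

**(d)** *The numbers $|\chi(S)|^2$, for characters $\chi$ of $C$ nontrivial on $H$, are all roots of one irreducible polynomial over $\mathbb Q$ of degree less than $h$.*

*Proof.* Let $R\subset\mathcal X\times\mathcal Y$ be any orbit. Put $R(x)=\{y:(x,y)\in R\}$ and $\rho=|R|/(|\mathcal X||\mathcal Y|)$, so that $0<\rho<1$. Consider an invariant partition of $\mathcal Y$ into blocks $B$ of size $>1$. By minimality, $G$ is transitive on the pairs $(x,B)$. Hence

$$|R(x)\cap B|=\rho\,|B|\qquad\text{for all }x\text{ and }B.\tag{2}$$

The same holds with $\mathcal X$ and $\mathcal Y$ interchanged.

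Define $G$-maps $\Phi,J:\mathbb Q\mathcal X\to\mathbb Q\mathcal Y$ by $\Phi(x)=\sum_{y\in R(x)}y$ and $J(x)=\sum_{y\in\mathcal Y}y$. By (2), the nonzero map $\Phi-\rho J$ has image in $U_{\mathcal Y}$. Likewise its transpose has image in $U_{\mathcal X}$, so $\Phi-\rho J$ vanishes on $U_{\mathcal X}^\perp$. Since $J$ vanishes on $U_{\mathcal X}$, it follows that $\Phi$ restricts to a nonzero map $U_{\mathcal X}\to U_{\mathcal Y}$.

Apply Corollary 6 to the permutation groups induced on $\mathcal X$ and $\mathcal Y$. It shows that this map is an isomorphism, and hence that the two actions have the same kernel. So both are faithful, and $C$ is regular on both sets.

(a) By (2), the order of every nontrivial block subgroup is divisible by the denominator of $\rho$. Since $C$ is cyclic, the intersection of the nontrivial block subgroups of either action is therefore nontrivial. It is again a block subgroup. If its order is $h$, the corresponding module $U_{\mathcal X}$ or $U_{\mathcal Y}$ has dimension $n-n/h$. These modules are isomorphic, so the two subgroups have the same order and coincide.

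(b) The map $\Phi$ commutes with $C$, so it is multiplication by $S=R(1)$. By (2), we can take $d=\rho h$.

(c) The orbit $R$ was arbitrary, and its density is $\rho=d/h\ge1/h$.

(d) The number of orbits equals $\dim\operatorname{Hom}_G(\mathbb Q\mathcal X,\mathbb Q\mathcal Y)$. Both modules contain a copy of $\mathbb Q\oplus U_{\mathcal X}$. So by (c), the division algebra $\operatorname{End}_G(U_{\mathcal X})$ has dimension less than $h$. The restriction of $\Phi^{\mathsf T}\Phi$ to $U_{\mathcal X}$ lies in this algebra, so its minimal polynomial is irreducible of degree less than $h$. Its eigenvalues are the numbers $|\chi(S)|^2$ with $\chi$ nontrivial on $H$. ∎

Both actions are primitive exactly when $n=h$. It remains to show that $n=h$ or $(n,h)=(4,2)$.

### 3.2. The case where h is a prime p

We compare valuations of character sums, a method familiar from the theory of difference sets [T].

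Write $C=\langle z\rangle\times C'$, where $p\nmid|C'|$ and $z$ has order $pq$, with $q\ge1$ a power of $p$. Then $H=\langle z^q\rangle$. By (b), the elements $S$ and $d(1+z+\dots+z^{q-1})C'$ have the same image in $\mathbb Z[C/H]$. So

$$S=d\,(1+z+\dots+z^{q-1})\,C'+(1-z^q)\,w\qquad\text{for some }w\in\mathbb ZC.$$

Let $\chi$ be nontrivial on $H$. Then $\zeta=\chi(z)$ is a primitive $pq$-th root of unity, and

$$\chi(S)=(1-\zeta^q)\left(\frac{d\,\chi(C')}{1-\zeta}+\chi(w)\right).$$

Here the sum $\chi(C')$ equals $|C'|$ if $\chi$ is trivial on $C'$, and equals $0$ otherwise.

Fix a valuation $v$ of $\overline{\mathbb Q}$ above $p$, scaled so that $v(1-\zeta)=1$ for the primitive $pq$-th roots of unity $\zeta$. Then $v(1-\zeta^q)=q$. Also $v(\chi(w))\ge0$, and $p\nmid d\,|C'|$ because $0<d<p$. Applying the formula to $\chi$ and $\bar\chi$ gives

$$v\big(|\chi(S)|^2\big)\ \begin{cases}=2q-2&\text{if $\chi$ is trivial on $C'$,}\\ \ge 2q&\text{otherwise.}\end{cases}\tag{3}$$

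Fix $\chi$ of the first kind and put $\nu=|\chi(S)|^2\in\mathbb Q(\zeta)$. The Galois conjugates of $\chi$ are also of the first kind, so every conjugate of $\nu$ has valuation $2q-2$. By (d), there are no characters of the second kind. Thus $C'=1$ and $n=pq$.

By (d) again, $\nu$ has fewer than $p$ conjugates. It is therefore fixed by the $p$-group $\operatorname{Gal}(\mathbb Q(\zeta)/\mathbb Q(\zeta^q))$. The values of $v$ on $\mathbb Q(\zeta^q)^\times$ are the multiples of $q$. Hence $q\mid 2q-2$, so $q\le2$. This gives $n=p$ or $(n,h)=(4,2)$.

### 3.3. The case where h is composite

Suppose, for a contradiction, that $m=n/h>1$. Let $c$ generate $C$. Let $K\trianglelefteq G$ consist of the elements that preserve every coset of $H$, both in $\mathcal X$ and in $\mathcal Y$. Then $H\le K$.

**Step 1: $K$ is $2$-transitive on each coset and has trivial centralizer in $G$.**

By (a), the setwise stabilizer of a coset acts primitively on it. So does $K$, by Lemma 4. Since $h$ is composite, the Burnside–Schur theorem shows that $K$ is $2$-transitive on the coset.

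The centralizer $Z$ of $K$ is normal in $G$, so its orbits are blocks. If $Z\ne1$, then by (a) the $Z$-orbit of a point $x$ contains $xH$. The stabilizer $K_x$ fixes this orbit pointwise. This contradicts $2$-transitivity on $xH$, since $h>2$.

**Step 2: an operator commuting with $K$.**

Let $I\subset\mathbb QH$ be the space of elements with coefficient sum $0$, so that $U=\bigoplus_{j=0}^{m-1}c^jI$. By $2$-transitivity, $I$ is an absolutely irreducible $K$-module, whether viewed in $\mathbb Q\mathcal X$ or in $\mathbb Q\mathcal Y$.

Write $S=\sum_{j=0}^{m-1}c^jS_j$ with $S_j\subset H$ and $|S_j|=d$. Multiplication by $c^jS_j$ is a $K$-map from $I\subset\mathbb Q\mathcal X$ to $c^jI\subset\mathbb Q\mathcal Y$, since it is $\Phi$ followed by projection to the coordinates in $c^jH$. Composing it with its transpose gives multiplication by $S_jS_j^*$, where $S_j^*=\sum_{s\in S_j}s^{-1}$. By Schur's lemma this is a scalar on $I$. On $\mathbb QH$, multiplication by $S_jS_j^*$ has trace $hd$, and it acts on the constant vectors as $d^2$. Hence

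$$|\chi(S_j)|^2=\frac{d(h-d)}{h-1}\ne0\qquad\text{for all $j$ and all $\chi$ nontrivial on $H$.}\tag{4}$$

We may therefore define multiplication operators on $U_{\mathcal Y}$ by

$$\gamma=S_1S_0^{-1},\qquad\theta=c\,\gamma .$$

The restriction $\theta:I\to cI$ is a $K$-isomorphism, being the inverse of the $K$-map $S_0$ followed by the $K$-map $cS_1$. Since $\theta$ commutes with $c$, and $c$ normalizes $K$, the operator $\theta$ commutes with $K$ on every $c^jI$. So it commutes with $K$ on $U_{\mathcal Y}$.

**Step 3: the order of this operator.**

The operator $\gamma$ is diagonalizable, with eigenvalues $\chi(S_1)/\chi(S_0)$. These lie in the $h$-th cyclotomic field, and by (4) they have absolute value $1$.

Since $c^m\in H$, the operator $\theta^m$ preserves $I$. By Schur's lemma it is a rational scalar on $I$, and hence on $U$ because it commutes with $c$. This scalar has absolute value $1$, so

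$$\theta^m=\pm1 .$$

Thus $\gamma=c^{-1}\theta$ has finite order. Every root of unity in the $h$-th cyclotomic field has order dividing $\ell=\operatorname{lcm}(2,h)$, so $\gamma^\ell=1$.

It follows that $c^\ell=\theta^\ell$ commutes with $K$ on the faithful module $U_{\mathcal Y}$. By Step 1, $c^\ell=1$. So $mh\mid\ell$, which forces $m=2$ and $h$ odd.

Now $\theta^2=\pm1$ and $\theta^{2h}=1$ with $h$ odd, so $(1+\theta)(1-\theta)=0$. But on $U$ we have $S=S_0+cS_1=S_0(1+\theta)$, and this is invertible by (b). Hence $\theta=1$, contradicting $\theta I=cI\ne I$.

So $n=h$, and Theorem 3 is proved. ∎

## 4. From groups to polynomials

### 4.1. The standard dictionary

Let $f,g$ be as in Theorem 2. Let $\mathcal X$ and $\mathcal Y$ be the sets of roots of the separable irreducible polynomials $f(X)-t$ and $g(Y)-t$ over $k(t)$. Let $G$ be the Galois group of their joint splitting field, and let $G_0\trianglelefteq G$ be the corresponding group over $\bar k(t)$. We recall three standard facts (cf. [Fr]).

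* By Gauss's lemma, the irreducible factors of $f(X)-g(Y)$ over $k$ correspond to those of $g(Y)-t$ over $k(x)$, for $x\in\mathcal X$. They therefore correspond to the $G$-orbits on $\mathcal X\times\mathcal Y$.
* By Lüroth's theorem and total ramification at infinity, every field between $k(t)$ and $k(x)$ is generated by a polynomial in $x$. So the quotients of $\mathcal X$ are the root sets of $f_0(X)-t$ for the decompositions $f=f_0\circ f_1$ in $k[X]$. Moreover, $\mathcal X\cong\mathcal Y$ if and only if $g=f\circ\lambda$ with $\lambda\in k[X]$ linear.
* All the roots are Laurent series in $t^{-1/N}$ over $\bar k$, where $N=\operatorname{lcm}(\deg f,\deg g)$. Multiplying $t^{1/N}$ by $N$-th roots of unity gives a cyclic subgroup $C\le G_0$ that is transitive on both $\mathcal X$ and $\mathcal Y$.

The first two facts also hold for $G_0$ over $\bar k$. We need one further observation.

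**(∗)** If a subgroup of $\mathrm{AGL}_1(p)$ acts transitively on $\mathcal X=\mathbb F_p$ and on another $p$-element set $\mathcal Y$, then $\mathcal X\cong\mathcal Y$.

Indeed, the stabilizer of a point of $\mathcal Y$ has order prime to $p$. It therefore fixes a point of $\mathbb F_p$, namely the average of any of its orbits.

### 4.2. Proof of Theorem 2: necessity

Suppose that $f(X)-g(Y)$ is reducible. Among the pairs of left composition factors $f_0,g_0$ of $f,g$ with $f_0(X)-g_0(Y)$ reducible, choose one with $\deg f_0+\deg g_0$ least. Apply the dictionary to $f_0,g_0$. Then $\mathcal X,\mathcal Y$ is a minimal pair. By Section 3, both polynomials have the same degree $n\ge2$, and there are two cases.

**Both actions are primitive.** By Lemma 4 they are primitive for $G_0$, so $f_0$ and $g_0$ are indecomposable over $\bar k$. If $\mathcal X\not\cong\mathcal Y$ as $G_0$-sets, the pair is exceptional and we are in case 2.

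Suppose instead that $\mathcal X\cong\mathcal Y$ as $G_0$-sets. If $G_0$ is not regular, then by primitivity a point stabilizer fixes only one point. The $G_0$-isomorphism is then unique. Since $G$ normalizes $G_0$, it is a $G$-isomorphism. If $G_0$ is regular, then $G_0=C$ has prime order and $G\le\mathrm{AGL}_1(n)$, so (∗) applies.

Either way, $g_0=f_0\circ\lambda$ with $\lambda\in k[X]$ linear. Absorbing $\lambda$ into $g_1$ gives case 1.

**$(n,h)=(4,2)$.** Here $\operatorname{char}k\ne2$, and both polynomials have quadratic right factors. After translating $X$ and $Y$, we may assume that both are even. After dividing both by a constant, we may assume that $f_0$ is monic.

By Proposition 7(c), $f_0(X)-g_0(Y)$ has exactly two irreducible factors, which we take monic in $X$. The substitution $Y\mapsto-Y$ must swap them. Otherwise both would be polynomials in $X$ and $Y^2$, contradicting minimality. So both have degree $2$ in $X$ and total degree $2$. For the same reason, $X\mapsto-X$ swaps them.

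Each factor is thus fixed by $(X,Y)\mapsto(-X,-Y)$, so the factors are

$$X^2\pm aXY+bY^2-2\alpha\qquad(a,b,\alpha\in k,\ a\ne0).$$

Rescale $Y$ so that $a=1$. The product has no $X^2Y^2$ term, so $b=\frac12$. By (1),

$$f_0(X)-g_0(Y)=D_{4,\alpha}(X)+\tfrac14D_{4,2\alpha}(Y).$$

Hence $f_0$ and $g_0$ differ from $D_{4,\alpha}$ and $-\frac14D_{4,2\alpha}$ by the same constant. This is case 3.

### 4.3. Proof of Theorem 2: sufficiency

A factorization of $f_0(X)-g_0(Y)$ gives one of $f(X)-g(Y)$ by substitution. In case 1 there is the factor $X-Y$, and in case 3 there is the factorization (1).

In case 2 we must show that reducibility descends from $\bar k$ to $k$. The root sets of $f_0,g_0$ form a minimal pair for $G_0$, with $h=n$, and they are not isomorphic. By (∗) and the Burnside–Schur theorem, $n>2$ and $G_0$ is $2$-transitive. Both permutation modules are then isomorphic to $\mathbb Q\oplus U$ with $U$ absolutely irreducible. So $G_0$ has exactly two orbits on $\mathcal X\times\mathcal Y$, of sizes $nd$ and $n(n-d)$.

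The trace computation that gave (4) now gives $|\chi(S)|^2=d(n-d)/(n-1)$ for $\chi\ne1$. This is a rational algebraic integer, hence an integer. If $n=2d$, then $2d-1\mid d^2$, which forces $n=2$. So the two orbits have different sizes. Since $G$ normalizes $G_0$, it preserves each of them, and $f_0(X)-g_0(Y)$ is reducible over $k$. ∎

### 4.4. Proof of Theorem 1

Take $k=\mathbb C$ in Theorem 2. In case 2, apply Theorem 0 and absorb $\lambda_1,\lambda_2$ into $f_1,g_1$. Case 3 with $\alpha=0$ falls under case 1. For $\alpha\ne0$ we have

$$D_{4,\alpha}(X)=\alpha^2\,T_4\big(X/\sqrt\alpha\big),\qquad-\tfrac14D_{4,2\alpha}(Y)=-\alpha^2\,T_4\big(Y/\sqrt{2\alpha}\big),$$

which gives case 3 of Theorem 1. The converse follows from the factor $X-Y$, from Theorem 0, and from (1). ∎

### 4.5. Other fields of characteristic 0

Theorem 0 holds over every algebraically closed field $\bar k$ of characteristic $0$. Indeed, the coefficients of an exceptional pair lie in an algebraically closed subfield $k_0$ that embeds in $\mathbb C$. The pair is exceptional over $k_0$ and over $\mathbb C$, since $G_0$ is unchanged. By the Nullstellensatz, the linear maps and parameters that Theorem 0 provides over $\mathbb C$ can be chosen in $k_0$.

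So in characteristic $0$, the pairs in case 2 of Theorem 2 come from [CC, §5] by linear changes over $\bar k$. This gives the classification of [BKN, Theorem 6.1].

*Remark.* That theorem is written with a single inner linear map $\lambda_1=\lambda_2$. This is a matter of normalizing the representatives $(P,Q)$, as follows. For an exceptional pair over $k$, let $R$ be the smaller orbit. The corresponding factor is defined over $k$, and has total degree and $Y$-degree $d$. So the average of the roots $y\in R(x)$ is $ax+b$ with $a,b\in k$. Expanding at infinity shows that $a$ is a nonzero multiple of $\chi(S)$ for a faithful character $\chi$, so $a\ne0$. After a linear change of $X$ over $k$, this average equals $x$. Linear maps preserve averages, so if $(f_0,g_0)$ and $(P,Q)$ are both normalized in this way, then $\lambda_1=\lambda_2$.
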